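\documentclass[a4paper]{amsproc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{exm}{Example}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}

\title[Real caustics and invariant manifolds]{Heisenberg model in pseudo--Euclidean spaces: real caustics and invariant manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the integrals of the Heisenberg model and of the Neumann system in pseudo--Euclidean spaces, for any ordering of the signs of the metric. We find all possible numbers of real caustics, also for systems with symmetries. For a simple spectrum we describe the image of the momentum mapping and determine the generic level sets up to homeomorphism, in every dimension and signature. Each component is the product of a torus, a Euclidean space and a finite covering of a complex Jacobi--Mumford variety.
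\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the real geometry of the Heisenberg spin chain \cite{MV} in the pseudo--Euclidean form studied by B. Jovanovi\'c and V. Jovanovi\'c \cite{Jov, JJ}. Over $\C$ all signatures give the same system. Over $\R$ one has to decide which values of the integrals occur, how many caustics are real, and what the invariant manifolds are. The Liouville--Arnold theorem does not settle the last question, since the commuting flows need not be complete.

Let $\mathbb E^{k,l}$, $k+l=n\ge2$, be $\R^n$ with the product $\langle x,y\rangle=\sum_i\tau_ix_iy_i$, $\tau_i=\pm1$, and let $U=\diag(U_1,\dots,U_n)$. Except in Subsection \ref{sym} we assume
\[
U_1<U_2<\dots<U_n .
\]
The signs $\tau_i$ may come in any order. We fix $c\in\{1,-1,0\}$ such that $S^{n-1}_c=\{q\ne0\,\vert\,\langle q,q\rangle=c\}$ is not empty. The Heisenberg model (for which $U=J^2$, with $J$ diagonal and invertible) and the Neumann system (for which $c=\pm1$) are, respectively,
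\[
q_{j+1}+q_{j-1}=\mu_jJ^{-1}q_j \qquad\text{and}\qquad \ddot q=-Uq+\mu q,
\]
where the multipliers keep the motion on $S^{n-1}_c$.

Using the metric, we regard a covector at $q\in S_c^{n-1}$ as a vector $p$ modulo $q$. The momenta of the two systems are $p_j\equiv Jq_{j+1}$ and $p\equiv\dot q$. After a choice of representatives the phase spaces become
\begin{align*}
\mathfrak N_{\pm1}&\colon\quad \langle q,q\rangle=\pm1,\quad \langle q,p\rangle=0,\\
\mathfrak N_0&\colon\quad \langle q,q\rangle=\langle p,p\rangle=0,\quad \kappa=\langle q,p\rangle\ne0 .
\end{align*}
Thus in the light--like case we leave out the invariant hypersurface $\kappa=0$. Put $Q_\lambda(x,y)=\langle(\lambda\mathbf I-U)^{-1}x,y\rangle$, $a(\lambda)=\prod_i(\lambda-U_i)$, and
\[
G(\lambda)=\begin{pmatrix}Q_\lambda(q,q)&Q_\lambda(q,p)\\ Q_\lambda(q,p)&c+Q_\lambda(p,p)\end{pmatrix},
\qquad R(\lambda)=\det G(\lambda)=\frac{P(\lambda)}{a(\lambda)} .
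\]
Then $P$ belongs to the set $\mathcal P_c$ of real polynomials of the form
\[
\lambda^{n-1}+\cdots\quad(c=\pm1),\qquad -\kappa^2\lambda^{n-2}+\cdots,\ \ \kappa\neq0\quad(c=0).
\]
We write $N=\deg P$. The polynomial $P$ is an integral of both systems. Its roots different from the $U_i$ are the parameters of the \emph{caustics}, that is, of the quadrics $c+Q_\lambda(x,x)=0$ tangent to the line $p+\R q$ if $c=\pm1$, or to the plane $\Span\{q,p\}$ if $c=0$ (see \cite[Section 5]{JJ}).

We call $P$ \emph{generic} if its roots are simple and different from the $U_i$, and we denote the level set of $P$ by $\mathcal T_P\subset\mathfrak N_c$. The Heisenberg correspondence acts on the level sets with $R(0)<0$, and is defined there off the hypersurface $Q_0(q,q)=0$.

\subsection*{Outline and results of the paper.}
For the ordering $\tau=(1,\dots,1,-1,\dots,-1)$, Theorem 5.3 of \cite{JJ} states that a generic trajectory has $n-1$ real caustics if $c=1$, $n-2$ if $c=0$, and $n-1$ or $n-3$ if $c=-1$. The count for multiple eigenvalues is left open there (Remark 5.3). Related counts were obtained by Khesin and Tabachnikov \cite{KT} and Dragovi\'c and Radnovi\'c \cite{DR} for confocal families containing an ellipsoid, and in \cite{JJ3} for symmetric quadrics with special arrangements of signs. For the Euclidean case see Audin \cite{Au}.

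In Section 2 we describe the polynomials $P$ that occur (Theorem \ref{image}). This gives the exact list of possible numbers of real caustics for all orderings of signs (Theorem \ref{count}) and all multiplicities (Theorem \ref{symmetric}).

Less is known about the level sets. For $c=1$, Novak \cite{No} found their topology when the set $\{i\,\vert\,\tau_i=1\}$ is $\{1,\dots,k\}$ or has one element. Novak and \v Zerovnik \cite{NZ} treated $n=3$ and asked for a description in general. Vanhaecke \cite{Va} identified real level sets of systems of Mumford type with spaces of real divisors, and showed that they need not be tori or cylinders. Kodama \cite{Ko} studied the related problem for the periodic Toda lattice.

In Section 3 we decompose these spaces of real divisors into products, for any genus and degree (Theorem \ref{product}). In Section 4 we deduce the main result, Theorem \ref{main}. For all $n$, $\tau$, $c$ and generic $P$, every component of $\mathcal T_P$ is homeomorphic to
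\[
\mathbb T^r\times\R^\delta\times Y_m^e,
\]
where $Y_m^e$ is an explicit complex affine variety of dimension $[m/2]$. For odd $m$ it is a $2^e$--fold covering of the complement of the theta divisor in a hyperelliptic Jacobian. The integers $r,\delta,m,e$ and the number of components are read off from $\tau$, $c$ and the order of the real roots of $aP$. This answers the question of \cite{NZ} for generic values of the integrals.

\section{Real caustics}

\subsection{Jacobi polynomials}
We use the classical polynomials of Jacobi and Mumford \cite{Mum}. For a polynomial $f$, let $X_d^\C(f)$ be the set of pairs of polynomials $(u,v)$ such that $u$ is monic of degree $d$, $\deg v<d$, and $u$ divides $v^2+f$. To such a pair we attach the matrix
\[
M=\begin{pmatrix}u&v\\v&w\end{pmatrix},\qquad w=\frac{v^2+f}{u},\qquad \det M=f .
\]
For real $f$, let $X_d(f)$ be the set of real pairs.

If $c=\pm1$, put $\varepsilon=c$ and $T=\mathbf I$. If $c=0$, put
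\[
\varepsilon=\sgn\kappa,\qquad T=\frac1{\sqrt{2|\kappa|}}\begin{pmatrix}1&1\\-|\kappa|&|\kappa|\end{pmatrix}.
\]
Note that $\det T=1$ and that $T$ depends only on $P$.

\begin{lem}\label{jacobi}
Let $P\in\mathcal P_c$ and $f=aP$. The formulas $M=\varepsilon a\,TGT^T$, $\xi_i=T(q_i,p_i)^T$ identify $\mathcal T_P$ (for $c=0$, its half with a given $\varepsilon$) with the set of all $(u,v)\in X_{n-1}(f)$ and $\xi_1,\dots,\xi_n\in\R^2$ that satisfy
\begin{equation}\label{res}
M(U_i)=\varepsilon\tau_i\,a'(U_i)\,\xi_i\xi_i^T,\qquad i=1,\dots,n .
\end{equation}
\end{lem}

\begin{proof}
The definition of $M$ reads
\begin{equation}\label{pf}
\frac{M(\lambda)}{a(\lambda)}=\diag(0,c^2)+\varepsilon\sum_i\frac{\tau_i\,\xi_i\xi_i^T}{\lambda-U_i}.
\end{equation}
The constraints on $(q,p)$ say exactly that $\varepsilon\sum_i\tau_i\xi_i\xi_i^T$ has the first row $(1,0)$ and, for $c=0$, the last entry $-\kappa^2$. Hence $(u,v)\in X_{n-1}(f)$ and \eqref{res} holds.

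Conversely, for $(u,v)\in X_{n-1}(f)$ the leading term of $w$ is $\lambda^n$ if $c=\pm1$ and $-\kappa^2\lambda^{n-1}$ if $c=0$. Therefore \eqref{res} implies \eqref{pf}, and the expansion of \eqref{pf} at infinity gives the constraints.
\end{proof}

\subsection{The image of the momentum mapping}
Set $U_0=-\infty$, $U_{n+1}=+\infty$, $\Delta_i=(U_i,U_{i+1})$, and
\[
\tau_{n+1}=-c,\qquad I=\{i\,\vert\,1\le i\le n,\ \tau_i=\tau_{i+1}\}.
\]
Points with $q_i=p_i=0$ belong to a system of the same kind in lower dimension, so it is enough to consider the other points. They are the only ones when $P$ is generic, since $q_i=p_i=0$ implies $P(U_i)=0$.

\begin{thm}\label{image}
A polynomial $P\in\mathcal P_c$ is attained at a point of $\mathfrak N_c$ with all $(q_i,p_i)\ne(0,0)$ if and only if $R=P/a$ takes a nonpositive value in $\Delta_i$ for every $i\in I$.
\end{thm}

\begin{proof}
Suppose that $R>0$ on $\Delta_i$ for some $i\in I$. Then $G$ is definite on $\Delta_i$, so its trace has constant sign there. This sign is $\tau_i$ near $U_i$ and $-\tau_{i+1}$ near $U_{i+1}$, also when $i=n$. This contradicts $i\in I$.

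For the converse, take $\varepsilon=\tau_n$ if $c=0$. In all cases $n\in I$ if and only if $\varepsilon\tau_n=-1$. Also $|I|\le n-1$, since $S_c^{n-1}$ is not empty. Choose a point with $f\le0$ in each $\Delta_i$, $i\in I$. As $f<0$ near $-\infty$, we can choose $n-1-|I|$ further distinct points with $f<0$ in $\Delta_0$. Let $u$ be the monic polynomial with these $n-1$ roots, and let $v$ interpolate $\sqrt{-f}$ at them. Then $(u,v)\in X_{n-1}(f)$ and
\[
\sgn u(U_n)=\varepsilon\tau_n,\qquad \sgn\big(u(U_i)u(U_{i+1})\big)=-\tau_i\tau_{i+1}\quad(i<n).
\]
Thus $u(U_i)$ has the sign of $\varepsilon\tau_ia'(U_i)$. Since $\det M(U_i)=0$, the equations \eqref{res} have nonzero real solutions.
\end{proof}

Write the set $\hat I=\{0\}\cup I\cup\{N+2\}$ in increasing order, and let $\nu$ be the number of pairs of consecutive elements with odd difference. Clearly $\nu\equiv N \pmod 2$. Since $S_c^{n-1}$ is not empty, $\hat I\ne\{0,1,\dots,N+2\}$, and so $\nu\le N$.

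\begin{thm}\label{count}
At points with generic $P$, the number of real caustics takes exactly the values
\[
\nu,\ \nu+2,\ \dots,\ N .
\]
Each value is attained on a nonempty open set. If $U_1>0$, this set can be chosen within the domain $R(0)<0$ of the Heisenberg model.
\end{thm}

\begin{proof}
The sign of $a$ on $\Delta_i$ is $(-1)^{n-i}$, and the roots of $P$ are simple. By Theorem \ref{image}, for each $i\in I$ there is $\zeta_i\in\Delta_i$ with
\begin{equation}\label{signs}
\sgn P(\zeta_i)=(-1)^{n-i+1}.
\end{equation}
The same holds for $i=0$ and $i=N+2$ if we take $\zeta_0$ near $-\infty$ and $\zeta_{N+2}$ near $+\infty$. Hence $P$ has at least $\nu$ real roots, and their number is congruent to $N$ modulo $2$.

Conversely, fix increasing points $\zeta_i$, $i\in\hat I$, with $\zeta_i\in\Delta_i$ for $i\le n$ and $\zeta_{N+2}>U_n$. If $U_1>0$, take $\zeta_0=0$. Put one root of $P$ between any two consecutive points whose indices have odd difference. Choose the other $N-\nu$ roots in pairs, each pair being either complex conjugate or real and greater than $\zeta_{N+2}$. We can do this so that $P\in\mathcal P_c$ is generic. Then \eqref{signs} holds for all $i\in\hat I$. So $P$ is attained, by Theorem \ref{image}, and $R(\zeta_0)<0$. Finally, the number of real roots of a generic $P$ is locally constant.
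\end{proof}

\begin{exm}{\rm
Let $\tau=(1,\dots,1,-1,\dots,-1)$ with $0<k<n$. For $c=1$ and $c=0$ only $k$ is missing from $\hat I$, so $\nu=N$. For $c=-1$ both $k$ and $n$ are missing, so $\nu=n-3$ if $k<n-1$ and $\nu=n-1$ if $k=n-1$. We recover Theorem 5.3 and Remark 5.1 of \cite{JJ}.

At the other extreme, let $\tau_i=(-1)^{n-i}$ and $c=1$. Then $I$ is empty and every monic $P$ of degree $n-1$ occurs. For odd $n$, an open set of trajectories has no real caustic.
}\end{exm}

\subsection{Systems with symmetries}\label{sym}
Let $U$ have multiple eigenvalues. The residue of $G$ at an eigenvalue is the Gram matrix of the projections of $q$ and $p$ to its eigenspace. We consider points at which this matrix is nondegenerate for every multiple eigenvalue. Replacing each such eigenspace by the plane spanned by the two projections does not change $R$.

We may therefore assume that $U_1\le\dots\le U_n$, with no three of the $U_i$ equal. For the original system one takes the union of the lists below over all signatures of planes that the eigenspaces contain.

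\begin{thm}\label{symmetric}
Theorem \ref{count} remains valid, provided that $i-1$ and $i+1$ are added to $I$ whenever $U_i=U_{i+1}$ and $\tau_i\ne\tau_{i+1}$.
\end{thm}

\begin{proof}
If $U_i=U_{i+1}$, the coefficient of $(\lambda-U_i)^{-2}$ in $R$ is the Gram determinant. For a definite plane, $R>0$ near $U_i$, and \eqref{signs} holds with $\zeta_i=U_i$. For an indefinite plane, $R<0$ near $U_i$, which gives \eqref{signs} for $i-1$ and $i+1$. For the remaining $i\in I$, the eigenspaces at the ends of $\Delta_i$ are definite, and the trace argument of Theorem \ref{image} applies. The lower bound follows.

The index $i$ of an indefinite plane is not in $\hat I$, so again $\nu\le N$. Construct $P$ as before, with $\zeta_i=U_i$ for definite planes. For an indefinite plane no root is put between $\zeta_{i-1}$ and $\zeta_{i+1}$. Thus $R$ is positive near definite double eigenvalues and negative near indefinite ones.

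Let $a_0$ be the monic polynomial with simple roots at the distinct eigenvalues. Give each eigenvalue the sign of the metric if its eigenspace is definite, and the sign $c$ otherwise (any sign if $c=0$). For these signs, every interval required by Theorem \ref{image} contains a point $\zeta_i$. The construction in its proof, with $a_0$ in place of $a$ and $f=a_0^2R$, gives a matrix $M$ such that the upper left entry of each residue of $\varepsilon M/a_0$ has the assigned sign.

The determinant of the residue is zero at a simple eigenvalue, positive for a definite plane and negative for an indefinite plane. Hence every residue is the Gram matrix of two vectors in the corresponding eigenspace. As in Lemma \ref{jacobi}, these vectors define a point of $\mathfrak N_c$ with the given $P$.
\end{proof}

\section{Real Jacobi--Mumford varieties}

\subsection{Divisors and double coverings}
Let $f$ have simple roots, and let $C$ be the affine curve $y^2+f(\lambda)=0$. A pair $(u,v)$ defines the divisor $u=0$, $y=v$. This identifies $X_d^\C(f)$ with the open subset of $\Sym^dC$ formed by the divisors that contain no whole fibre of $\lambda\colon C\to\C$ (see \cite{Mum, Va}).

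At a root $\beta$ of $f$ the matrix $M(\beta)$ has rank one, because $\beta$ is simple. So the equation
\[
\xi\xi^T=M(\beta),\qquad \xi\in\C^2,
\]
defines a double covering of $X_d^\C(f)$. We write $\omega_\beta$ for this covering and for its class in $H^1(\,\cdot\,;\mathbb Z_2)$. Off the complex hypersurface $u(\beta)=0$ it is the covering defined by $\sqrt{u(\beta)}$. This determines $\omega_\beta$, since every loop can be moved off a complex hypersurface.

For a domain $\Omega\subset\C$, let $X_d^\C(f,\Omega)$ consist of the pairs for which all roots of $u$ lie in $\Omega$.

\begin{lem}\label{topinv}
Let $f,\tilde f$ have simple roots. Let $\chi\colon\Omega\to\tilde\Omega$ be a homeomorphism of simply connected domains that maps the roots of $f$ in $\Omega$ onto the roots of $\tilde f$ in $\tilde\Omega$.

{\rm (i)} There is a homeomorphism $X_d^\C(f,\Omega)\to X_d^\C(\tilde f,\tilde\Omega)$ that acts by $\chi$ on the roots of $u$ and takes $\omega_\beta$ to $\omega_{\chi(\beta)}$.

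{\rm (ii)} It preserves real pairs if $f,\tilde f$ are real, the domains are symmetric about $\R$, $\chi$ commutes with conjugation, and $f$ and $\tilde f\circ\chi$ have the same sign on $\Omega\cap\R$.
\end{lem}

\begin{proof}
A branched double covering of a simply connected domain is determined by its branch points. So $\chi$ lifts to the curves and to their symmetric powers, and the lift maps fibres to fibres. The function $(\beta-\lambda)/(\chi(\beta)-\chi(\lambda))$ has winding number $0$ or $2$ about $\beta$, hence a continuous square root on $\Omega\setminus\{\beta\}$. This proves (i).

Complex conjugation has two lifts to the curve. The lift $(\lambda,y)\mapsto(\bar\lambda,\bar y)$ is the one that fixes the points over real $\lambda$ with $f<0$ and exchanges those over real $\lambda$ with $f>0$. Hence the lift of $\chi$ commutes with it, which proves (ii).
\end{proof}

Let $g=(\lambda-\beta_1)\cdots(\lambda-\beta_m)$ have distinct complex roots, and put
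\[
Y_{m,h}=X_h^\C(g),\qquad \omega_j=\omega_{\beta_j}.
\]
By Lemma \ref{topinv}, the topological type of $(Y_{m,h};\omega_1,\dots,\omega_m)$ does not depend on $g$ or on the order of its roots.

\subsection{The product decomposition}
Let $f$ be real. We call the components of $\{f\le0\}\subset\R$ \emph{bands}, and those of $\{f>0\}$ \emph{gaps}. For $(u,v)\in X_d(f)$ the matrix $M$ is definite on the gaps, so $u$ has no roots there.

A band is \emph{odd} or \emph{even} according to the number of roots of $u$ in it, counted with multiplicity. These parities are determined by the signs of $u$ on the gaps, so they are locally constant. Let $X_d^{\mathcal E}(f)$ be the part of $X_d(f)$ on which the set of odd bands is $\mathcal E$. It is empty unless $d-|\mathcal E|=2h$ for an integer $h\ge0$.

\begin{thm}\label{product}
Let $f$ be a real polynomial with simple roots and at least one gap, and let $d-|\mathcal E|=2h\ge0$. Suppose that $\mathcal E$ consists of $r$ bounded and $\delta$ unbounded bands. Number the even bounded bands together with the pairs of nonreal conjugate roots by $1,\dots,m$. Then there is a homeomorphism
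\[
X_d^{\mathcal E}(f)\cong\mathbb T^r\times\R^\delta\times Y_{m,h}
\]
under which $\omega_\beta$ is

\begin{itemize}
\item[(i)] trivial, if $\beta$ is the end of an unbounded band;
\item[(ii)] the pullback of the connected double covering of the $j$--th circle, if $\beta$ is an end of the $j$--th odd bounded band;
\item[(iii)] the pullback of $\omega_j$, if $\beta$ is an end of the even bounded band, or a member of the pair, with number $j$.
\end{itemize}
\end{thm}

A prototype is Segal's description of the components of the space of real rational functions by pairs of coprime complex polynomials \cite{Se}.

The proof removes the bands one at a time. To handle unbounded bands, we \emph{mark} some real roots and require that $u\ne0$ at them. A band is marked if one of its ends is.

Let $\varphi$ be a real monic polynomial of even degree with simple roots, none of them in $|\lambda|\le1$, and with $\varphi(0)>0$. Put $f_s=(\lambda^2-s)\varphi$. For $0<s<1$ the bands of $f_s$ are those of $\varphi$ and $\mathcal B=[-\sqrt s,\sqrt s]$. Fix their parities and a set of marked roots not containing $-\sqrt s$. Let $X\subset X_d(f_s)$ be the subset so defined. We write $X^*_d(\cdot)$ for the subset of $X_d(\cdot)$ defined by the same conditions at the bands of $\varphi$.

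\begin{lem}\label{contract}
For small $s>0$, the space $X$ is homeomorphic to

\begin{itemize}
\item[(a)] $X_d^*(f_{-s})$, if $\mathcal B$ is even and unmarked;
\item[(b)] $X_d^*(\varphi)$, if $\mathcal B$ is even and marked;
\item[(c)] $S^1\times X_{d-1}^*(\varphi)$, if $\mathcal B$ is odd and unmarked;
\item[(d)] $\R\times X_{d-1}^*(\varphi)$, if $\mathcal B$ is odd and marked.
\end{itemize}
The homeomorphisms preserve $\omega_\beta$ for the roots $\beta$ of $\varphi$. Both coverings $\omega_{\pm\sqrt s}$ become $\omega_{i\sqrt s}$ in {\rm(a)}, the pullback of the connected double covering of $S^1$ in {\rm(c)}, and trivial in {\rm(b)} and {\rm(d)}.
\end{lem}

We prove this lemma in the Appendix.

\begin{proof}[Proof of Theorem \ref{product}]
Remove from $\C$ the ray $(-\infty,-1]$ if $f<0$ near $-\infty$, and the ray $[1,\infty)$ if $f<0$ near $+\infty$. Let $\chi$ be a homeomorphism of $\C$ onto the remaining domain that commutes with conjugation and is increasing on $\R$. Let $\tilde f$ be the monic polynomial whose roots are the tips of the removed rays and the images of the roots of $f$.

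Then $\tilde f$ has even degree and is positive on the open rays, so the polynomial $u$ of a real pair has no roots on them. By Lemma \ref{topinv} we may replace $f$ by $\tilde f$, with the tips marked. All bands are now bounded, and each formerly unbounded band has one marked end. We prove the statement in this setting, with marked bands in the role of unbounded ones, by induction on the number of bands.

If there is a band, Lemma \ref{topinv} allows us to move the roots so that $f=f_s$ with $s$ arbitrarily small and the band is $\mathcal B$. After a reflection we may assume that $-\sqrt s$ is unmarked. Lemma \ref{contract} then gives the induction step. Here $h$ does not change, and $\omega_{\bar\beta}=\omega_\beta$ on real pairs.

If there are no bands, then $d=2h$ and $u$ has no real roots. A real divisor is $D_++\bar D_+$, where $D_+$ is any point of $X_h^\C(f,\mathbb H)$ and $\mathbb H$ is the upper half--plane. Let $D_+$ lie over $\lambda_1,\dots,\lambda_h$. For a root $\beta\in\mathbb H$ we have
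\[
u(\beta)=\prod_i(\beta-\lambda_i)\prod_i(\beta-\bar\lambda_i).
\]
The factors of the second product lie in $\mathbb H$, so it has a continuous square root. Thus $X_d(f)\cong X_h^\C(f,\mathbb H)$, compatibly with the coverings. It remains to apply Lemma \ref{topinv} to a homeomorphism $\mathbb H\to\C$.
\end{proof}

\section{Topology of the invariant manifolds}

\subsection{The complex factor}
Put $Y_m=Y_{m,[m/2]}$. Then $Y_0$ and $Y_1$ are points and $Y_2\cong\C^*$. The variety $Y_{2h+1}$ is the complement of the theta divisor in the Jacobian of a hyperelliptic curve of genus $h$ \cite{Mum}.

\begin{lem}\label{Y}
Let $m\ge1$.

{\rm (i)} $Y_m$ is connected, and the only linear relation among the classes $\omega_j$ is $\omega_1+\dots+\omega_m=0$.

{\rm (ii)} For odd $m$ we have $Y_{m,(m+1)/2}\cong\C\times Y_m$, compatibly with the $\omega_j$.
\end{lem}

\begin{proof}
(i) The case $m=1$ is clear. For $m\ge2$ the curve $C\colon y^2+g=0$ is connected, and $Y_m$ is Zariski open in $\Sym^hC$, $h=[m/2]\ge1$. For a nonempty $K\subset\{1,\dots,m\}$ let $g_K=\prod_{j\in K}(\lambda-\beta_j)$. On a Zariski open set, $\sum_{j\in K}\omega_j$ is defined by the square root of $\prod_i g_K(\lambda_i)$, where $(\lambda_i,y_i)$ are the points of the divisor.

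If $g_K=g$, this root is a constant multiple of $\prod_iy_i$, so the class vanishes. Otherwise $g_K$ is not a square in $\C(\lambda)(\sqrt g)$. Moving one point of the divisor, we see that the class is not zero.

(ii) Here $h=(m+1)/2$ and $\deg v^2<m$, so $w$ is monic of degree $h-1$. Write $v=v_0+\gamma w$ with $\gamma\in\C$ and $\deg v_0<h-1$. The mapping $(u,v)\mapsto(\gamma,(w,v_0))$ is the required isomorphism. The matrices of $(u,v)$ and $(w,v_0)$ are congruent by means of $\left(\begin{smallmatrix}\gamma&1\\1&0\end{smallmatrix}\right)$, which identifies the coverings.
\end{proof}

For $0\le e\le m-1$, let $Y_m^e$ be the fibre product of $\omega_1,\dots,\omega_e$ over $Y_m$, and let $Y_0^0$ be a point. By Lemma \ref{Y}, $Y_m^e$ is a connected smooth affine variety.

\subsection{The level sets}
Let $P\in\mathcal P_c$ be generic and $f=aP$. At every point of $\mathcal T_P$ the matrix $aG$ is definite on each gap $\Gamma$ of $f$. Denote its sign by $\sigma(\Gamma)$. In this way $\mathcal T_P$ splits into open and closed subsets $\mathcal T_P^\sigma$, indexed by the functions $\sigma$ from the gaps to $\{\pm1\}$. We call $\sigma$ \emph{admissible} if
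\[
\sigma(\Gamma)=(-1)^{n-i}\tau_i\quad\text{whenever $U_i$, $1\le i\le n+1$, is an end of $\Gamma$.}
\]
A bounded band is odd exactly when $\sigma$ takes different values on the two adjacent gaps. Let $r$ be the number of odd bounded bands. Let $e_1$ and $e_0$ be the numbers of odd and of even bounded bands that have at least one end among $U_1,\dots,U_n$. Put
\[
m=N-r,\qquad \delta=n-1-r-2[m/2],\qquad e=\min\{e_0,\max\{m-1,0\}\}.
\]

\begin{thm}\label{main}
The set $\mathcal T_P^\sigma$ is nonempty if and only if $\sigma$ is admissible. In that case it has $2^{n-e_1-e}$ connected components if $c=\pm1$, and twice as many if $c=0$. Each component is homeomorphic to
\[
\mathbb T^r\times\R^\delta\times Y_m^e .
\]
\end{thm}

\begin{proof}
Fix $\varepsilon$. For $c=0$ its two values account for the factor two. In Lemma \ref{jacobi}, the sign of $M$ on the gaps is $\varepsilon\sigma$. An unbounded gap exists only for $c=\pm1$, and $u>0$ on it. This is the admissibility condition for $i=n+1$.

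Subject to that condition, the functions $\sigma$ correspond bijectively to the sets $\mathcal E$ of bands with $|\mathcal E|\equiv n-1\pmod 2$. There are at most $n$ bands, so $|\mathcal E|\le n-1$ and Theorem \ref{product} applies to every such $\mathcal E$.

For $i\le n$, the matrix $M(U_i)$ is nonzero and semidefinite, with the sign that $M$ has on the adjacent gap. Since $\sgn a'(U_i)=(-1)^{n-i}$, the equations \eqref{res} have real solutions exactly when $\sigma$ is admissible. Their solutions then form the fibre product of the $n$ coverings $\omega_{U_i}$ over $X_{n-1}^{\mathcal E}(f)$.

The bounded bands and the pairs of nonreal roots of $f$ are $N$ in total. So $m$ has the same meaning as in Theorem \ref{product}. If $\mathcal E$ contains $\delta_0$ unbounded bands, then
\begin{align*}
2h&=m-\delta_0, &&\delta_0\in\{0,1\}, &&\text{for } c=\pm1,\\
2h&=m+1-\delta_0, &&\delta_0\in\{0,1,2\}, &&\text{for } c=0.
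\end{align*}
Thus $h=[m/2]$, except when $c=0$ and $\delta_0=0$, where Lemma \ref{Y} (ii) applies. In all cases $X_{n-1}^{\mathcal E}(f)\cong\mathbb T^r\times\R^\delta\times Y_m$.

By Theorem \ref{product} and Lemma \ref{Y} (i), after renumbering, the span of the classes $\omega_{U_i}$ has a basis formed by the classes of $e_1$ circles and by $\omega_1,\dots,\omega_e$. The fibre product therefore consists of $2^{n-e_1-e}$ copies of the connected covering defined by this basis. That covering is the product of a torus covering $\mathbb T^r$ with $\R^\delta$ and $Y_m^e$.
\end{proof}

\begin{cor}
{\rm (i)} For $m\le2$ the components of $\mathcal T_P^\sigma$ are of the form $\mathbb T^j\times\R^{n-1-j}$. For $m\ge3$ they are not homotopy equivalent to any such space.

{\rm (ii)} The components are compact if and only if $c=\pm1$ and $m=0$. For $c=\pm1$, some generic level set has a compact component if and only if $\tau_1=c$ or $\tau_i=\tau_{i+1}=c$ for some $i<n$.
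\end{cor}

\begin{proof}
(i) For $m\le2$, $Y_m^e$ is a point or $\C^*$. Let $m\ge3$. The group $H_1(Y_m)$ maps onto $H_1(\Sym^hC)\cong H_1(C)\cong\mathbb Z^{m-1}$, and a finite covering does not decrease Betti numbers. So a component has $b_1\ge r+m-1$.

By the Andreotti--Frankel theorem, a smooth affine variety of dimension $h$ has the homotopy type of a complex of dimension at most $h$ \cite[Theorem 7.2]{Mi}. So the homology of a component vanishes above the degree $r+[m/2]<b_1$. This is impossible for a torus.

(ii) The first claim follows from Theorem \ref{main}. The condition $m=0$ means that there are $n$ gaps $\Gamma_1<\dots<\Gamma_n$ and $\sigma(\Gamma_j)=(-1)^{n-j}c$. Let $U_i$ be an end of $\Gamma_{i+d_i}$. The sequences $i+d_i$ that can be obtained by choosing the roots of $P$ are the nondecreasing sequences in $\{1,\dots,n\}$ that take each value at most twice and the value $n$ at most once. Admissibility means $c\tau_i=(-1)^{d_i}$.

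Put $\tau_0=c$ and suppose that $\tau_{i_0}=\tau_{i_0+1}=c$, $0\le i_0<n$. Take $d_i=0$ when $\tau_i=c$. When $\tau_i=-c$, take $d_i=1$ for $i<i_0$ and $d_i=-1$ for $i>i_0$. This sequence meets all the conditions.

Suppose that there is no such $i_0$, but a suitable sequence exists. Then $d_1\ge1$, and all $d_i\ge0$ by induction. Indeed, $d_{i+1}\ge d_i-1$. If $d_i=0$, then $d_{i-1}=1$, so $U_{i-1}$ and $U_i$ bound one gap and $d_{i+1}\ge0$. On the other hand $d_{n-1},d_n\le0$. Hence $\tau_{n-1}=\tau_n=c$, a contradiction.
\end{proof}

\begin{exm}{\rm
Let $\tau_i=(-1)^{n-i}$ and $c=1$. Then $\sigma\equiv1$ is always admissible, with $r=0$ and $m=n-1$. So for $n\ge4$ every generic level set has components that are not of the form $\mathbb T^j\times\R^{n-1-j}$.

For instance, let $n=4$ and let $P$ have a root in each of $\Delta_1,\Delta_2,\Delta_3$. Then no other $\sigma$ is admissible, $e_0=3$ and $e=2$. The variety $Y_3$ is a punctured elliptic curve. Each $\lambda-\beta_j$ has a double pole at the puncture, so the coverings are unramified there. Hence $\mathcal T_P$ has four components, each homeomorphic to $\R\times(\mathbb T^2\setminus\{\text{four points}\})$.
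}\end{exm}

\begin{rem}{\rm
Theorem \ref{main} describes the whole level set in $\mathfrak N_c$, including the points with $Q_0(q,q)=0$ at which the Heisenberg dynamics stops. The topology of nongeneric level sets, and of level sets of systems with symmetries, is not determined here.
}\end{rem}

\section{Appendix}

We use two results of Ran \cite[Theorems 1 and 3]{Ran} on the family of curves $z_+z_-=s$.

\begin{itemize}
\item[(R1)] Every ideal of colength $\ell\ge1$ in the local ring of the node $z_+z_-=0$ is either $(z_+^i+\alpha z_-^{\ell-i})$ with $\alpha\ne0$, $1\le i<\ell$, or $(z_+^i,z_-^{\ell+1-i})$ with $1\le i\le\ell$.
\item[(R2)] At these ideals, the relative Hilbert scheme of subschemes of length $\ell$ in the fibres is smooth of dimension $\ell+1$.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{contract}]
\emph{Step 1. Compactification.}
For $|s|<1$, let $C_s$ be the curve $y^2+f_s=0$, completed by two points over $\lambda=\infty$. The only singular point of these curves is the node $\lambda=y=0$ of $C_0$. The relative Hilbert scheme of subschemes $D\subset C_s$ of length $d$ is proper over the $s$--disc.

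Consider its real points. Over a point of a gap, and over $\infty$, conjugation exchanges the two points of $C_s$. Hence the length of a real $D$ over a small neighbourhood of a band of $\varphi$, or over $|\lambda|<1$, has locally constant parity. Let $W$ be the set of real points with the prescribed parities. It is proper over $(-1,1)$.

Let $\Theta\subset W$ be the closed set of those $D$ that contain a whole fibre of $\lambda$ or the point over a marked root of $\varphi$. If $D\notin\Theta$, then $D$ does not meet $\lambda=\infty$, and $\dim\mathcal O_D/(\lambda-\lambda_0)\le1$ for all $\lambda_0$. By Nakayama's lemma, $1,\lambda,\dots,\lambda^{d-1}$ is a basis of $\mathcal O_D$. So $D$ is given by the ideal $(u,y-v)$ of a unique pair $(u,v)\in X_d(f_s)$, which depends analytically on $D$. Conversely, the subscheme defined by a pair contains no fibre.

\emph{Step 2. Charts along $s=0$.}
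Let $D\in W$ lie in $C_0$. Write $D=D'\sqcup D''$, where $D'$ is supported at the node and has length $\ell\ge0$. The parity of $\ell$ is that of $\mathcal B$.

Near $D''$, the substitution $y\mapsto y(1-s/\lambda^2)^{-1/2}$ identifies $C_s$ with $C_0$. It preserves $\lambda$ and commutes with conjugation. So near $D$ we have
\[
W=W'\times W'',\qquad \Theta=(\Theta'\times W'')\cup(W'\times\Theta''),
\]
where $W''$ is a manifold of real divisors on the smooth part of $C_0$, and $W'$ consists of the real deformations of $(s,D')$.

Near the node put $\eta=y/\sqrt{\varphi}$ and $z_\pm=\lambda\pm i\eta$. The curve becomes the conic $z_+z_-=\lambda^2+\eta^2=s$. Its coordinate ring $O_s$ is a free $\C[\lambda]$--module with the basis $1,\eta$. Conjugation exchanges $z_+$ and $z_-$. By (R1), the ideal of $D'$ is
\[
(\alpha z_+^j+\bar\alpha z_-^j)\quad\text{if } \ell=2j>0,\qquad (z_+^{j+1},z_-^{j+1})\quad\text{if }\ell=2j+1 .
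\]
In each case we give an injective holomorphic family of deformations with $\ell+1$ parameters. It is a chart by (R2), since an injective holomorphic mapping between manifolds of equal dimension is an open embedding.

Let $\ell=2j$. Since $z_\pm^j=z_\pm(2\lambda)^{j-1}$ in $O_0$, the generator has the form
\[
A(\lambda)+\eta B(\lambda),\qquad \deg A\le j,\quad \deg B\le j-1 .
\]
For $j=0$ we take $A=1$, $B=0$. Let $s$ and the projective class $[A:B]$ vary near their initial values. By B\'ezout's theorem, $A+\eta B$ cuts on the projective conic a divisor of degree $2j$, and all of it lies near the origin. The divisor determines $[A:B]$, because regular functions on a reduced projective conic are constant. This gives a chart. In it, $W'$ is given by real parameters, and $\Theta'$ by the condition that $A$ and $B$ have a common root.

Let $\ell=2j+1$. Take $b_\pm\in\C$ near $0$ and monic polynomials $F_\pm$ of degree $j$ near $\lambda^j$. Put $s=b_+b_-$ and consider the ideal $\mathfrak a\subset O_s$ generated by
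\[
\phi_+=z_+F_--b_+F_+,\qquad \phi_-=z_-F_+-b_-F_- .
\]
We have $z_\mp\phi_\pm=-b_\pm\phi_\mp$ and $z_++z_-=2\lambda$, so $\phi_\pm$ span $\mathfrak a$ over $\C[\lambda]$. Their determinant in the basis $1,z_+$ is $b_+F_+^2-2\lambda F_+F_-+b_-F_-^2$. It has degree $\ell$ and a constant leading coefficient. We thus get a flat family of subschemes of length $\ell$ near the origin, passing through $D'$.

The forms of highest degree of $\phi_\pm$ are $z_\pm\lambda^j$. They are independent over $\C[\lambda]$ in the associated graded ring $O_0$ of $O_s$. Hence $\phi_\pm$ is the only element of $\mathfrak a$ with the highest form $z_\pm\lambda^j$, and $\mathfrak a$ determines $F_\pm$ and $b_\pm$. This gives a chart. In it, $W'$ is given by
\[
b_+=\bar b_-=b,\qquad F_+=\bar F_-=F,\qquad s=|b|^2,
\]
and $\Theta'$ by the condition that $F$ and $\bar F$ have a common root.

\emph{Step 3. Triviality of the family.}
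Near $s=0$ we define a manifold $\hat W$ over $W$, with a proper submersion $t$ onto an interval about $0$.

In case (a), let $\hat W=W$ and $t=s$. In case (b), make the base change $s=t^2$. In cases (c) and (d), pass to polar coordinates $b=te^{i\theta}$, with $t$ of either sign. These charts fit together smoothly. Indeed, on an overlap $\tilde b=Lb$ with a smooth real linear operator $L$ and $|\tilde b|=|b|$, so that $\tilde t=t$ and $e^{i\tilde\theta}=Le^{i\theta}$.

Let $\hat\Theta\subset\hat W$ be the preimage of $\Theta$. In cases (b) and (d) we add to it the closure of the set where $t\ne0$ and $D$ contains the point $(\lambda,y)=(t,0)$. In the charts, the added set is
\[
A(t)=0\quad\text{in case (b)},\qquad \overline{F(t)}=e^{i\theta}F(t)\quad\text{in case (d)}.
\]
For $t>0$, the fibre $\hat W_t\setminus\hat\Theta$ is $X$.

Now use the coefficients of $A(\lambda+t)$, $B(\lambda+t)$, $F(\lambda+t)$ as coordinates in place of those of $A$, $B$, $F$. Then in every chart the closed set $\hat\Theta$ is defined by conditions that do not involve $t$. Finitely many charts cover a neighbourhood of the compact fibre $\hat W_0$.

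Glue their fields $\partial/\partial t$ by a partition of unity. The flow of each summand preserves $\hat\Theta$. By the Lie--Trotter product formula, so does the flow of the sum, since $\hat\Theta$ is closed. As $t$ is proper, this flow trivializes the family $\hat W_t\setminus\hat\Theta$ for small $|t|$.

\emph{Step 4. The fibres and the coverings.}
A continuous family of symmetric matrices of rank one on $\hat W\setminus\hat\Theta$ defines a double covering, whose restrictions to the fibres correspond under the trivialization. This applies to $M(\beta)$ for every root $\beta$ of $\varphi$.

In cases (a) and (b) it also applies to $M(\pm\sqrt s)$. Here $\sqrt s=i\sqrt{|s|}$ for $s<0$ in (a), and $\sqrt s=t$ in (b). To see this, suppose that $M(0)=0$ at $s=0$. Then $M/\lambda$ is definite at $0$, as its determinant is $\varphi$. So $u$ has a simple root at $0$, whereas $\ell$ is even.

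Comparing the fibres over $s$ and $-s$, and noting that the two matrices $M(\pm\sqrt s)$ coincide at $s=0$, we obtain (a).

In case (b), the fibre $t=0$ consists of the pairs in $X^*_d(\lambda^2\varphi)$ with $u(0)\ne0$. The relation $v=\lambda v_1+\gamma u$, $\gamma\in\R$, identifies it with the set of pairs $(u,v_1)\in X_d^*(\varphi)$. For these $u(0)\ne0$ holds automatically, since $\varphi(0)>0$. The two matrices are congruent by means of $\left(\begin{smallmatrix}1&0\\ \gamma&\lambda\end{smallmatrix}\right)$, which identifies the coverings $\omega_\beta$. The covering defined by $M(0)$ is trivial, because $u(0)$ is real and nonzero. This proves (b).

In cases (c) and (d), a point of $\hat W_0\setminus\hat\Theta$ has $\ell=1$, since $F=\lambda^j$ lies in $\Theta'$ for $j>0$. For $j=0$, the parameter $b$ is the coordinate $z_+$ of the point $D'$. Hence $\theta$ is globally defined on this fibre.

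On it $u=\lambda u_1$ and $v=\lambda v_1$ with $u_1(0)\ne0$. Therefore $M=\lambda M_1$, where $M_1$ is the matrix of $(u_1,v_1)\in X^*_{d-1}(\varphi)$. The fibre is thus $S^1\times X^*_{d-1}(\varphi)$ in case (c), and the same space with $\theta=0$ removed in case (d). The coverings $\omega_\beta$ are pulled back from the second factor.

It remains to find $\omega_{\pm t}$. For small $t$ the point $D'$ has the coordinates $x=t\cos\theta$, $y_0=t\sin\theta\sqrt{\varphi(x)}$. With polynomials $u_1,v_1$ depending continuously on the point, we have
\begin{gather*}
u=(\lambda-x)u_1,\qquad v=y_0+(\lambda-x)v_1,\\
u_1w=\frac{f_s(\lambda)-f_s(x)}{\lambda-x}+2y_0v_1+(\lambda-x)v_1^2 .
\end{gather*}
At $\lambda=\pm t$ the divided difference equals $\varphi(0)(\pm t+x)+O(t^2)$. So $M(\pm t)/t$ extends continuously to $t=0$, with the value
\[
\frac1{u_1(0)}\,K\begin{pmatrix}\pm1-\cos\theta&\sin\theta\\ \sin\theta&\pm1+\cos\theta\end{pmatrix}K^T,
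\qquad K=\begin{pmatrix}u_1(0)&0\\ v_1(0)&\sqrt{\varphi(0)}\end{pmatrix}.
\]
The middle matrix is $\pm2\xi_\pm\xi_\pm^T$, where $\xi_+=(\sin\frac\theta2,\cos\frac\theta2)^T$ and $\xi_-=(\cos\frac\theta2,-\sin\frac\theta2)^T$. The matrix $K$ is invertible and $u_1(0)$ is real and nonzero. Hence both coverings are defined by the half angle $\theta/2$. This is the connected double covering of $S^1$, and it is trivial once $\theta=0$ is removed. This proves (c) and (d).
\end{proof}

\end{document}
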